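\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\ee}{\mathbf{e}}

\title{Hamming Errors of Variable Selection Methods\\ under General Fixed and Random Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ke and Wang (2022) found the rate of the expected Hamming error of six variable selection methods when the Gram matrix is fixed and made of $2\times2$ blocks. We remove the block structure. For every well-conditioned correlation matrix whose absolute row sums lie below an explicit power of $p$, one variational formula gives the error exponent of Lasso, Elastic net, SCAD with a convex objective, their thresholded versions, and forward selection. For forward backward selection it holds up to an arbitrarily small shift of the threshold. The row-sum condition cannot be dropped, and we find its sharp exponent for Lasso. We then treat Gaussian random designs, allowing $p\gg n$. For Lasso and thresholded Lasso we obtain the exponent for every tuning parameter and for all sample sizes of order at least $s\log p$, where $s$ is the number of signals. Below this order every method fails. The random design acts like the fixed one with a raised penalty and an inflated noise level, and both corrections change the phase diagram.
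\end{abstract}

\section{Introduction}

Consider the linear model
\begin{equation}\label{model}
y=X\beta+z,\qquad X=[X_1,\dots,X_p]\in\mathbb R^{n\times p},\qquad z\sim N(0,\sigma^2I_n),\qquad \sigma^2=\frac1{2\log p}.
\end{equation}
Given a method for estimating $\Supp(\beta)$, let $E_j$ be the event that it misclassifies variable $j$. Its \emph{Hamming error} is $H=\sum_j1\{E_j\}$. The rate of $\EE H$ distinguishes between methods even when the signals are too weak for model selection consistency.

We use the \emph{rare and weak signal model} \cite{DJ}. Fix $\vt\in(0,1)$ and a probability law $F$ with compact support $\mathcal V\not\ni0$, and let
\begin{equation}\label{beta}
\beta_j\overset{iid}{\sim}(1-\epsilon_p)\delta_0+\epsilon_pF,\qquad \epsilon_p=p^{-\vt},\qquad s_p=p\epsilon_p .
\end{equation}
The noise level in \eqref{model} means that coefficients and tuning parameters are measured in units of $\sqrt{2\log p}$. The usual two-point model is $F=\delta_{\sqrt r}$.

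The design is described by a $p\times p$ matrix $\Sigma$ with unit diagonal such that, for constants $c_0,C_0>0$ and $\alpha\ge0$,
\begin{equation}\label{design}
c_0I\preceq\Sigma\preceq C_0I,\qquad \max_j\sum_k|\Sigma_{jk}|\le C_0p^{\alpha}.
\end{equation}
In the \emph{fixed design}, $X^\top X=\Sigma$. In the \emph{random design}, the rows of $X$ are iid $N(0,\Sigma/n)$. In both, $X$, $\beta$ and $z$ are independent.

The main theorem of Ke and Wang \cite{KW} gives the exponent of $\EE H$ for Lasso, Elastic net, SCAD, thresholded Lasso, forward selection and forward backward selection. It assumes a fixed design with identical $2\times2$ diagonal blocks, so that each method reduces to a problem in the plane. Ke, Liu and Ma \cite{KLM} use the same geometric approach to study knockoffs. For a tridiagonal Gram matrix, Ji and Jin \cite{JJ} bound the Hamming error of Lasso from below and note that the bound is not tight for small $\vt$. On general sparse designs, exact rates are known for the minimax risk and for screen-and-clean procedures built to attain it \cite{JJ,JZZ}.

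Less is known when the design is random. Ke and Wang show that the \emph{minimax} rate is the same in the random and fixed designs, but this does not determine the rate of any of their six methods. For $\Sigma=I$, Genovese et al.\ \cite{GJWY} study the Hamming error of Lasso, and Wainwright \cite{W} finds the sample size $2s\log(p-s)$ at which Lasso recovers sufficiently strong signals. Debiasing theory \cite{JM,BZ,CMW} relates Lasso under a Gaussian design to a fixed-design problem. Its results on the scale of typical fluctuations do not identify the polynomially small probabilities that make up $\EE H$.

In this paper we find these probabilities for each variable separately, under \eqref{design}, for both kinds of design. We also show that the conditions on the row sums and on the sample size are needed.

\section{A preview of the results}

Write $\|v\|_\Sigma^2=v^\top\Sigma v$. In the fixed design, each method is a function of $x=\Sigma^{-1}X^\top y$. Let $\hat S(x)$ be the set that it selects. For $\tau\ge1$ define
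\begin{equation}\label{hj}
h_j=\inf\Bigl\{\vt\|b\|_0+\tau^{-2}\|x-b\|_\Sigma^2:\ b\in(\mathcal V\cup\{0\})^p,\ x\in\mathbb R^p,\ 1\{j\in\hat S(x)\}\ne1\{b_j\ne0\}\Bigr\}.
\end{equation}
This is the cheapest way to cause an error at $j$ in an otherwise empty and noiseless model. Each signal costs $\vt$, and noise costs its squared length. Our theorems have the form
\begin{equation}\label{rate}
\PP(E_j)=p^{-h_j+o(1)}\ \text{ uniformly in }j,\qquad\text{and hence}\qquad \EE H=p^{o(1)}\sum_{j=1}^pp^{-h_j}.
\end{equation}
Suppose $F=\delta_{\sqrt r}$ and $\EE H=p^{1-h+o(1)}$. As in \cite{KW}, \emph{exact recovery} means $h>1$. The \emph{upper phase curve} $U(\vt)$ is the infimum of the $r$ for which some choice of tuning parameters gives exact recovery.

\paragraph{Discussion of the design class.} Let $\lambda$ be the penalty level. For penalized methods we need $\alpha<\min\{\vt,\lambda^2\}$. Every design with bounded row sums qualifies. If $\min\{\vt,\lambda^2\}>1/2$, every well-conditioned design qualifies, since its row sums are at most $C_0\sqrt p$. One might hope that \eqref{rate} needs only the eigenvalue bounds for all $\vt$. This is false: for $\vt<1/2$ it can fail as soon as $\alpha>\vt$.

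\paragraph{Discussion of the block model.} Two-variable blocks can be very optimistic. Take $\rho=0.7$ and $\vt=0.1$. Lasso has $U\approx10.3$ with $2\times2$ blocks, but $U\approx92$ with $\Sigma_{jk}=\rho^{|j-k|}$. The difference comes from null variables lying between two signals.

\paragraph{Discussion of the random design.} Two corrections appear. First, the effective penalty level cannot fall below a floor set by $p/n$. Second, when $n\asymp s_p\log p$, the shrinkage bias on the signals acts as extra noise, so that $\tau>1$. When $n\gg s_p\log p$, neither affects the upper phase curve of Lasso or Elastic net. Thresholded Lasso relies on a small penalty, and its curve is affected even when $n$ exceeds $s_p$ by a power of $p$.

\section{Main results}

All tuning parameters are fixed as $p\to\infty$.

\subsection{Lasso, Elastic net, SCAD and their thresholded versions}

Let $P$ be a continuous even function with $P(0)=0$. On $(0,\infty)$, assume that $P$ is nondecreasing, is either convex or concave, and has a Lipschitz derivative with $P'(0+)=\lambda>0$. Assume also that $P(b)+\gamma b^2/2$ is convex for some $\gamma\in[0,c_0)$, with $\gamma=0$ if $P$ is convex. This covers Lasso, Elastic net, and SCAD with $a>1+1/c_0$. Given $t\ge0$, the method selects $\{j:|\hat\beta_j|>t\}$, where $\hat\beta$ minimizes
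\[
Q(b)=\tfrac12\|y-Xb\|^2+\sum_kP(b_k).
\]
In the fixed design, $\hat\beta=\eta(x)$, where $\eta(x)$ is the unique minimizer of $\frac12\|b-x\|_\Sigma^2+\sum_kP(b_k)$. Let $h_j(P,\tau)$ be \eqref{hj} with $\hat S(x)=\{k:|\eta_k(x)|>t\}$.

\begin{theorem}[Penalized methods]\label{t1}
In the fixed design with $\alpha<\min\{\vt,\lambda^2\}$, \eqref{rate} holds with $h_j=h_j(P,1)$.
\end{theorem}

For Lasso, the smallest exponent has a closed form for every $\Sigma$.

\begin{prop}\label{p1}
Let $P=\lambda|\cdot|$, $t=0$ and $F=\delta_{\sqrt r}$. Then $\min_jh_j(P,1)=\min_{S,j}\{\vt|S|+d_j(S)_+^2\}$, where
\[
d_j(S)=\frac{\sqrt r-\lambda(\Sigma_{SS}^{-1}\mathbf 1)_j}{\sqrt{(\Sigma_{SS}^{-1})_{jj}}}\quad(j\in S),\qquad
d_j(S)=\frac{\lambda(1-|\Sigma_{jS}\Sigma_{SS}^{-1}\mathbf 1|)}{\sqrt{1-\Sigma_{jS}\Sigma_{SS}^{-1}\Sigma_{Sj}}}\quad(j\notin S).
\]
\end{prop}

\subsection{Forward selection and forward backward selection}

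Let $\Pi_S^\perp$ project onto the orthogonal complement of the columns in $S$. For $k\notin S$, let $Z_k(S)=X_k^\top\Pi_S^\perp y/\|\Pi_S^\perp X_k\|$. Forward selection starts from $S=\emptyset$ and adds the variable with the largest $|Z_k(S)|$, for as long as that value exceeds $\lambda$. (Ke and Wang rank by the numerator alone. On a $2\times2$ block the two rules coincide.) Let $\eta^{\rm F}(x)$ be the least-squares fit on the final set. Forward backward selection keeps $\{j:|\eta_j^{\rm F}(x)|>t\}$, with $t>0$.

For $|\eps|<t$, let $h_j^{\rm FB}(\eps)$ be the infimum in \eqref{hj} with $\tau=1$ and with the error condition replaced by
\[
\bigl(b_j=0,\ |\eta^{\rm F}_j(x)|>t-\eps\bigr)\quad\text{or}\quad\bigl(b_j\ne0,\ |\eta_j^{\rm F}(x)|\le t+\eps\bigr).
\]

\begin{theorem}[Iterative methods]\label{t2}
In the fixed design with $\alpha<\min\{\vt,c_0\lambda^2\}$, forward selection satisfies \eqref{rate} with $\tau=1$. For each $\eps\in(0,t)$, forward backward selection satisfies, uniformly in $j$,
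\[
p^{-h_j^{\rm FB}(-\eps)-o(1)}\le\PP(E_j)\le p^{-h_j^{\rm FB}(\eps)+o(1)}.
\]
\end{theorem}

\subsection{The random design}

Put $N=n/(2\log p)$, and suppose that
\[
\log n/\log p\to\omega<\infty,\qquad s_p/N\to\zeta\in[0,\infty).
\]
Then $\omega\ge1-\vt$, with equality if $\zeta>0$. Define $\tau\ge1$ and $\lambda_*$ by
\begin{equation}\label{se}
\lambda_*=\max\bigl\{\lambda,\ \tau\sqrt{(1-\omega)_+}\bigr\},\qquad \tau^2=1+\zeta\int\min\{v^2,\lambda_*^2\}\,F(dv).
\end{equation}
The solution exists and is unique, because the right side of the second equation divided by $\tau^2$ is continuous and strictly decreasing in $\tau$. These equations are an analogue, for sublinear sparsity, of state evolution \cite{BM,CMW}. For the role of small tuning parameters in prediction, see \cite{B}.

\begin{theorem}[Random design]\label{t3}
In the random design, assume one of the following.
\begin{itemize}
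\item[(a)] $P=\lambda|\cdot|$, and $\zeta\in[0,\infty)$ is arbitrary.
\item[(b)] $P$ is convex and $\zeta=0$.
\item[(c)] $P$ is concave on $(0,\infty)$, $\zeta=0$, $\lambda^2>1-\omega$, and $Q$ is minimized over $\|b\|_0\le k_n=N/\log(N/s_p)$.
\end{itemize}
If $\alpha<\min\{\vt,\lambda_*^2/\tau^2\}$, then for any minimizer and any $t\ge0$, \eqref{rate} holds with $h_j=h_j(P_*,\tau)$, where $P_*=(\lambda_*/\lambda)P$.
\end{theorem}

In particular, the random and fixed designs have the same exponents when $n\gg s_p\log p$ and $\lambda^2>1-\omega$.

\subsection{Explicit phase curves}

Let $F=\delta_{\sqrt r}$ in this subsection. We read $1/0$ as $\infty$.

\begin{cor}[Lasso, autoregressive design]\label{c1}
Let $\Sigma_{jk}=\rho^{|j-k|}$ with $0\le\rho<1$. Put $\kappa=\frac{1-\rho}{1+\rho}$ and $\chi=\frac{1-\rho^2}{1+\rho^2}$. In the fixed design, Lasso has $\EE H=p^{1-h+o(1)}$, where
\begin{align*}
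h=\min\Bigl\{&\lambda^2,\quad \vt+\kappa\lambda^2,\quad 2\vt+\kappa^2\chi\lambda^2,\quad \vt+(\sqrt r-\lambda)_+^2,\\
&2\vt+(1-\rho^2)\bigl(\sqrt r-\tfrac{\lambda}{1+\rho}\bigr)_+^2,\quad 3\vt+\chi(\sqrt r-\kappa\lambda)_+^2\Bigr\}.
\end{align*}
In the random design, replace $(\lambda,\sqrt r)$ by $(\lambda_*/\tau,\sqrt r/\tau)$. With $\zeta=0$ for the fixed design,
\[
U(\vt)=\frac{(\sqrt{q^*}+\sqrt{1-\vt})^2}{(1-\zeta q^*)_+},\qquad q^*=\max\Bigl\{1,\ \frac{1-\vt}{\kappa},\ \frac{1-2\vt}{\kappa^2\chi}\Bigr\}.
\]
\end{cor}

So the critical sample size for Lasso is $2q^*s_p\log p$. At $\rho=0$ this is the threshold of \cite{W}, and the corollary also gives the exact signal strength needed above it.

\begin{cor}[Thresholded Lasso, random design]\label{c2}\leavevmode
\begin{itemize}
\item[(a)] If $\Sigma$ consists of $2\times2$ blocks with correlation $\rho\in(0,1)$, and $\zeta=0$, then
\[
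\sqrt{U(\vt)}=\max\Bigl\{1+\sqrt{1-\vt},\ \ 2\sqrt{\tfrac{1-\vt}{1-\rho^2}},\ \ \sqrt{1-\vt}+\sqrt{\tfrac{1-\vt}{1-\rho^2}}+\tfrac{\rho\sqrt{(1-\omega)_+}}{1+\rho}\Bigr\}.
\]
\item[(b)] If $\Sigma=I$, then $U(\vt)=(1+\sqrt{1-\vt})^2/(1-\zeta\vt)_+$.
\end{itemize}
\end{cor}

The first two terms in (a) form the fixed-design curve of \cite{KW}. The third can dominate: at $(\rho,\vt,\omega)=(0.5,0.4,0.65)$ it raises $U$ from $3.2$ to about $3.48$. In (b), thresholding lowers the critical sample size from $2s_p\log p$ to $2s_p\log(p/s_p)$, which is the noiseless threshold of $\ell_1$ minimization \cite{DT}.

\subsection{The conditions are needed}

\begin{prop}\label{p2}\leavevmode
\begin{itemize}
\item[(a)] Let $\vt<\alpha\le1/2$, $F=\delta_{\sqrt r}$ and $r>\lambda^2$. There is a fixed design satisfying \eqref{design} for which Lasso has $\PP(E_1)\to1$, although $\min_jh_j\to\min\{\lambda^2,\vt+(\sqrt r-\lambda)^2\}>0$.
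\item[(b)] In the random design with $s_p/N\to\infty$, every method has $\EE H\ge(1-o(1))s_p$.
\end{itemize}
\end{prop}

Part (a) shows that the range of $\alpha$ in Theorem~\ref{t1} is sharp, apart from its endpoint, whenever $\lambda^2\ge\vt$. Part (b) is a standard information bound (compare \cite{RG}), included to show that Theorem~\ref{t3}(a) reaches the smallest useful order of $n$.

\section{Conclusion}

The Hamming error of these methods is governed by the local problem \eqref{hj} on a wide class of designs. A Gaussian random design changes only the penalty level and the noise level in that problem. Several cases remain open. We do not treat SCAD with a non-convex population objective, the iterative methods in the random design, or penalties other than Lasso when $n\asymp s_p\log p$. We also do not know whether the row-sum condition can be removed when $F$ is symmetric.

\begin{thebibliography}{99}\small
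\bibitem{BM} M. Bayati and A. Montanari. The LASSO risk for Gaussian matrices. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{B} P. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.
\bibitem{BZ} P. Bellec and C.-H. Zhang. De-biasing the Lasso with degrees-of-freedom adjustment. \emph{Bernoulli} 28, 2022.
\bibitem{CMW} M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51, 2023.
\bibitem{DJ} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 2004.
\bibitem{DT} D. Donoho and J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{GJWY} C. Genovese, J. Jin, L. Wasserman and Z. Yao. A comparison of the lasso and marginal regression. \emph{JMLR} 13, 2012.
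\bibitem{JM} A. Javanmard and A. Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. \emph{Ann. Statist.} 46, 2018.
\bibitem{JJ} P. Ji and J. Jin. UPS delivers optimal phase diagram in high-dimensional variable selection. \emph{Ann. Statist.} 40, 2012.
\bibitem{JZZ} J. Jin, C.-H. Zhang and Q. Zhang. Optimality of graphlet screening in high dimensional variable selection. \emph{JMLR} 15, 2014.
\bibitem{KLM} Z. T. Ke, J. S. Liu and Y. Ma. Power of knockoff: the impact of ranking algorithm, augmented design, and symmetric statistic. \emph{JMLR} 25, 2024.
\bibitem{KW} Z. T. Ke and L. Wang. A comparison of Hamming errors of representative variable selection methods. \emph{ICLR}, 2022. arXiv:2203.15075.
\bibitem{RWY} G. Raskutti, M. Wainwright and B. Yu. Restricted eigenvalue properties for correlated Gaussian designs. \emph{JMLR} 11, 2010.
\bibitem{RG} G. Reeves and M. Gastpar. Approximate sparsity pattern recovery: information-theoretic lower bounds. \emph{IEEE Trans. Inform. Theory} 59, 2013.
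\bibitem{W} M. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} 55, 2009.
\bibitem{ZZ} C.-H. Zhang and T. Zhang. A general theory of concave regularization for high-dimensional sparse estimation problems. \emph{Statist. Sci.} 27, 2012.
\end{thebibliography}

\appendix

\section{Outline of the proofs and common tools}

Without blocks, the decision at $j$ depends on all the data, which contain polynomially many signals and large noise values. We show that these are too scattered to affect $j$, except through a bounded neighborhood. Then $\PP(E_j)$ is a large deviation probability in bounded dimension. That rare signals form small components in a graph of strong correlations is an idea from \cite{JJ,JZZ}, where the procedures are designed to act on those components. Here we must prove that methods which ignore the graph localize anyway. The random design is reduced to a fixed one whose noise is perturbed by $o(1)$ in sup norm.

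\paragraph{Conventions.} A statement holds \emph{w.o.p.} if, for each fixed $K$, it holds with probability at least $1-p^{-K}$ for large $p$. Constants $c,C$ and $o(1)$ terms may depend on $K$ and on the fixed parameters. Constants $c,C$ never depend on $p$, $j$, or the parameter $\delta$ below. We use Gaussian concentration: an $\ell$-Lipschitz function $f$ of a standard normal vector has variance at most $\ell^2$ and satisfies $\PP(|f-\EE f|>v)\le2e^{-v^2/2\ell^2}$. The unit vectors are $\ee_j$, and $\soft(v,\lambda)=\mathrm{sgn}(v)(|v|-\lambda)_+$.

A \emph{pair} $(b,\xi)$ represents $x=b+\Sigma^{-1}\xi$. Its \emph{cost} is $\vt\|b\|_0+\tau^{-2}\xi^\top\Sigma^{-1}\xi$, as in \eqref{hj}.

\paragraph{The graph.} Fix $\delta\in(0,1)$ and an integer $R\ge1$. Write $k\sim l$ if $|\Sigma_{kl}|>\delta$; in particular $k\sim k$. Distances and components refer to this graph. Its degrees are at most $C_0^2/\delta^2$, so the ball $V_R(k)$ of radius $R$ has at most $D=(C_0/\delta)^{2R}$ points. Define
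\[
w_{ki}=\max_{l\in V_R(i)}\min\{1,|\Sigma_{kl}|/\delta\},\qquad \load(B)=\max_k\sum_{i\in B}w_{ki}.
\]
Adding one point to $B$ raises its load by at most $1$.

\begin{lem}\label{load}
Suppose $\load(B)\le M$. For every $k$ the following hold.
\begin{itemize}
\item[(a)] $|B\cap V_R(k)|\le M$ and $\sum_{l\in B,\,l\not\sim k}|\Sigma_{kl}|\le M\delta$.
\item[(b)] If every component of a set $A$ meets $B$ and has at most $L\le R$ points, then $\sum_{l\in A,\,l\not\sim k}|\Sigma_{kl}|\le LM\delta$.
\item[(c)] If $I$ is connected, $|I|\le K_1|I\cap B|$ and $R\ge4K_1M$, then $|I|\le2K_1M$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), note that $w_{ki}=1$ if $i\in V_R(k)$, and $|\Sigma_{ki}|\le\delta w_{ki}$ if $i\not\sim k$. For (b), a component containing $i\in B$ lies in $V_R(i)$ and contributes at most $L\delta w_{ki}$. For (c), a walk of length at most $2|I|$ visits all of $I$. So $2|I|/R+1$ balls of radius $R$ cover $I$, and $|I|\le K_1M(2|I|/R+1)\le|I|/2+K_1M$.
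\end{proof}

\begin{lem}\label{rand}
Let $\xi\sim N(0,\tau^2\sigma^2\Sigma)$, and let $\lambda_0>0$ satisfy $\alpha<\min\{\vt,\lambda_0^2/\tau^2\}$. For each $K$ there is an $M$, independent of $(\delta,R)$, such that for large $p$, with probability at least $1-p^{-K}$,
\[
\|\xi\|_\infty\le M\qquad\text{and}\qquad B_0=\{i:\beta_i\ne0\text{ or }|\xi_i|>\lambda_0\}\ \text{ has load at most }M.
\]
\end{lem}

\begin{proof}
The first bound is a union bound. For the second, fix $k$ and note that $\sum_iw_{ki}\le DC_0p^\alpha/\delta$. With $\theta=(\vt-\alpha)\log p$,
\[
\EE\exp\Bigl(\theta\sum_{i:\beta_i\ne0}w_{ki}\Bigr)\le\exp\Bigl(\epsilon_pe^\theta\sum_iw_{ki}\Bigr)=O(1).
\]
So the signals contribute more than $M_1$ with probability $O(p^{-(\vt-\alpha)M_1})$.

For the noise, choose $\lambda_1\in(\tau\sqrt\alpha,\lambda_0)$ and put $f^2=\sum_iw_{ki}(|\xi_i|-\lambda_1)_+^2$. Then $\EE f^2\le Cp^{-\lambda_1^2/\tau^2}\sum_iw_{ki}\to0$. Also $f$ is a $\tau\sigma\sqrt{C_0}$-Lipschitz function of a standard normal vector, so $\PP(f>1+v)\le2p^{-v^2/(\tau^2C_0)}$ for large $p$. The indices with $|\xi_i|>\lambda_0$ contribute at most $f^2/(\lambda_0-\lambda_1)^2$. Take $M_1$ and $v$ large, and apply a union bound over $k$.
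\end{proof}

Given $M$ and a level $\lambda_2$, call $(b,\xi)$ \emph{tame for $B$} if $\|b\|_\infty,\|\xi\|_\infty\le M$, and if $b_k=0$ and $|\xi_k|\le\lambda_2$ for all $k\notin B$. Two pairs \emph{agree near $j$} if their corresponding entries differ by at most $\delta$ on $V_R(j)$.

\section{Proof of Theorem~\ref{t1}}\label{appB}

Let $\partial P(b)=\{P'(b)\}$ for $b\neq0$ and $\partial P(0)=[-\lambda,\lambda]$, applied coordinatewise to vectors. Then $\hat b=\eta(x)$ if and only if $u:=\Sigma(x-\hat b)\in\partial P(\hat b)$. Moreover,
\begin{equation}\label{mono}
(u-\bar u)(b-\bar b)\ge-\gamma(b-\bar b)^2\qquad\text{for }u\in\partial P(b),\ \bar u\in\partial P(\bar b).
\end{equation}
Put $c_1=c_0-\gamma>0$ and $T_j(x)=\hat b_j+u_j$. Since $\gamma<1$, the map $b\mapsto b+P'(b)$ is strictly increasing on $(0,\infty)$. So $j$ is selected if and only if $|T_j(x)|>t+P'(t+)$. By strong convexity, $\eta$ and $T_j$ are continuous.

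\paragraph{Part 1: Locality.}

\begin{lem}\label{local}
Given $M$ and $\lambda_2<\lambda$, there are $R,C,\delta_0$ with the following property. Let $\delta\le\delta_0$, $j\in B$ and $\load(B)\le M$. Every pair that is tame for $B$ has $\|\eta(x)\|_\infty\le C$. Any two such pairs that agree near $j$ have $|T_j(x)-T_j(\bar x)|\le C\delta$. The constants depend on $P$ only through $\lambda$, $\gamma$ and a Lipschitz bound for $P'$.
\end{lem}

\begin{proof}
Put $\Delta=\hat b-b$, $A=B\cup\Supp(\hat b)$, $\mu=(\lambda-\lambda_2)/2$ and $\Psi=\max_k\sum_{l\not\sim k}|\Sigma_{kl}\Delta_l|$. Suppose first that $\Psi\le\mu$. Since $\Delta$ is supported on $A$, each component $I$ of $A$ satisfies
\begin{equation}\label{loc}
u_I+\Sigma_{II}\Delta_I=\xi_I+\phi_I,\qquad\|\phi_I\|_\infty\le\Psi.
\end{equation}
For $k\in I\setminus B$, put $u_k^\circ=\xi_k+\phi_k$, which lies in $\partial P(0)=\partial P(b_k)$. For $k\in I\cap B$, take any $u^\circ_k\in\partial P(b_k)$. By \eqref{mono} and \eqref{loc},
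\[
c_1\|\Delta_I\|^2\le(\xi_I+\phi_I-u_I^\circ)^\top\Delta_I\le C|I\cap B|^{1/2}\|\Delta_I\|.
\]
So $\|\Delta_I\|^2\le C|I\cap B|$. For $k\in I\setminus B$ we have $\Delta_k=\hat b_k\ne0$, hence $|u_k|\ge\lambda-\gamma|\Delta_k|$, and \eqref{loc} gives $|(\Sigma_{II}\Delta_I)_k|+\gamma|\Delta_k|\ge\mu$. Squaring and summing yields
\begin{equation}\label{dens}
|I|\le K_1|I\cap B|,
\end{equation}
where $K_1$ does not depend on $(\delta,R)$.

Take $R\ge8K_1M$. Lemma~\ref{load}(c) gives $|I|\le2K_1M$, so $\|\Delta\|_\infty\le C$. Lemma~\ref{load}(b) then gives $\Psi\le C_2\delta$ for a constant $C_2$. Choose $\delta_0<\mu/C_2$. We have shown that no tame pair has $\Psi\in(C_2\delta,\mu]$. Along the tame pairs $(sb,s\xi)$, $0\le s\le1$, the value of $\Psi$ is continuous and starts at $0$. Therefore $\Psi\le C_2\delta$ always, and the bounds above hold unconditionally.

Now take two pairs, and let $I$ be the component of $A\cup\bar A$ that contains $j$. The sets $I\cap A$ and $I\cap\bar A$ are unions of components of $A$ and $\bar A$, so $|I|\le2K_1|I\cap B|$ by \eqref{dens}. Thus $|I|\le4K_1M$ and $I\subset V_R(j)$. Equation \eqref{loc} holds on this $I$ for both pairs, so the two vectors $u_I+\Sigma_{II}\hat b_I$ differ by at most $C\delta$ in norm. By \eqref{mono}, so do the two vectors $\hat b_I$, and then so do the two vectors $u_I$.
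\end{proof}

\paragraph{Part 2: A margin.}

\begin{lem}\label{margin}
There is $c>0$ such that $T_j(x+s\Sigma^{-1}\ee_j)-T_j(x)\ge cs$ for all $x$, $j$ and $s>0$. Hence $T_j$ can be changed by any prescribed amount $\eps$ by moving $x$ a distance of at most $C|\eps|$.
\end{lem}

\begin{proof}
Let $d$ be the change in $\hat b$. The change in $u$ is $s\ee_j-\Sigma d$, so \eqref{mono} gives $sd_j\ge c_1\|d\|^2$. The change in $T_j$ is therefore at least $s-C_0\|d\|\ge s-C_0\sqrt{sd_j/c_1}$. By \eqref{mono} it is also at least $(1-\gamma)d_j$. Use the first bound if $d_j\le c_1s/(4C_0^2)$, and the second otherwise. The last claim follows by continuity.
\end{proof}

\paragraph{Part 3: The rate.} Theorem~\ref{t1} is the case $\tau=1$, $\tilde\xi=\xi=X^\top z$ of the next lemma.

\begin{lem}\label{ldp}
Let $\xi\sim N(0,\tau^2\sigma^2\Sigma)$ be independent of $\beta$, and let $\alpha<\min\{\vt,\lambda^2/\tau^2\}$. Suppose that w.o.p.\ $\hat\beta=\eta(\beta+\Sigma^{-1}\tilde\xi)$ for some $\tilde\xi$ with $\|\tilde\xi-\xi\|_\infty=o(1)$. Then \eqref{rate} holds with $h_j=h_j(P,\tau)$.
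\end{lem}

\begin{proof}
Taking $x=0$ and $b=v\ee_j$ shows that $h_j\le H_0:=\vt+\max_{v\in\mathcal V}v^2$. Set $K=H_0+2$ and fix $\tau\sqrt\alpha<\lambda_0<\lambda_2<\lambda$.

Call $(\bar b,\bar\xi)$ \emph{cheap} if $\bar b\in(\mathcal V\cup\{0\})^p$ and its cost is at most $H_0+1$. A cheap pair has $\|\bar\xi\|\le C$, and has at most $C$ indices with $\bar b_k\ne0$ or $|\bar\xi_k|>\lambda_0$. Add these indices and $j$ to the set $B_0$ of Lemma~\ref{rand}. We get an $M$ independent of $(\delta,R)$, and an event $\Omega$ of probability at least $1-2p^{-K}$, with the following property. On $\Omega$, the hypothesis on $\hat\beta$ holds, and $(\beta,\tilde\xi)$ and any given cheap pair are tame for a common set $B\ni j$ of load at most $M$. Take $R$ from Lemma~\ref{local} and put $V=V_R(j)$.

\emph{Upper bound.} Let $\bar b$ equal $\beta$ on $V$ and $0$ elsewhere, and let $\bar\xi=\Sigma_{\cdot V}\Sigma_{VV}^{-1}\xi_V$. Then $\bar\xi_V=\xi_V$, and the cost of this pair is
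\[
J=\vt\|\beta_V\|_0+\tau^{-2}\xi_V^\top\Sigma_{VV}^{-1}\xi_V.
\]
The second term is distributed as $\sigma^2\chi^2_{|V|}$ and is independent of the first. Since $|V|\le D$, we get $\PP(J\ge h)\le p^{-h+o(1)}$ uniformly in $h\le H_0+1$. On $E_j\cap\Omega\cap\{J\le H_0+1\}$, Lemma~\ref{local} shows that $T_j(\bar x)$ is within $C\delta$ of a value that produces an error. Lemma~\ref{margin} then gives $h_j\le J+C\delta$. So $\PP(E_j)\le p^{-h_j+C\delta+o(1)}$, and $\delta$ is arbitrary.

\emph{Lower bound.} Fix a small $\eps>0$. By Lemma~\ref{margin}, there is a cheap pair $(\bar b,\bar\xi)$ of cost at most $h_j+C\eps$ which errs at $j$, and for which $|T_j(\bar x)|$ is at least $\eps$ away from $t+P'(t+)$. Take $\delta$ so small that the error $C\delta$ in Lemma~\ref{local} is below $\eps$. Consider the event
\[
\Supp(\beta_V)=\Supp(\bar b_V),\qquad\|\beta_V-\bar b_V\|_\infty\le\delta,\qquad\|\xi_V-\bar\xi_V\|_\infty\le\sigma.
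\]
On $\Omega$, it implies $E_j$. By compactness, $\inf_{v\in\mathcal V}F([v-\delta,v+\delta])>0$. Also $\bar\xi_V^\top\Sigma_{VV}^{-1}\bar\xi_V\le\bar\xi^\top\Sigma^{-1}\bar\xi$. Integrating the normal density over the cube shows that the event has probability at least $p^{-h_j-C\eps-o(1)}$. Subtract $\PP(\Omega^c)$ and let $\eps\to0$. All the estimates are uniform in $j$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

The scores $Z_k(S)$ are linear functions of $\upsilon=\Sigma x=\Sigma b+\xi$, and their denominators lie in $[\sqrt{c_0},1]$. Let $\pi$ be a sequence of distinct indices $i_1,\dots,i_m$ in a set $W$, with signs $s_1,\dots,s_m$. Write $\pi_a=\{i_1,\dots,i_a\}$. Let $\mathcal L(\pi,W)$ be the system of linear inequalities
\begin{gather*}
s_aZ_{i_a}(\pi_{a-1})\ge\lambda,\qquad s_aZ_{i_a}(\pi_{a-1})\ge\pm Z_k(\pi_{a-1})\quad(a\le m,\ k\in W\setminus\pi_a),\\
\lambda\ge\pm Z_k(\pi_m)\quad(k\in W\setminus\pi_m).
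\end{gather*}
It holds \emph{with slack} $\varrho\in\mathbb R$ if each left side minus the right side is at least $\varrho$. Write $[p]=\{1,\dots,p\}$. The run $\pi$ of the algorithm satisfies $\mathcal L(\pi,[p])$, and positive slack forces that run.

\paragraph{Part 1: A margin.} For every $\pi$ there is an $x^\pi$, of norm bounded in terms of $m$, that satisfies $\mathcal L(\pi,[p])$ with slack $\lambda$. To see this, let $q_1,\dots,q_m$ be the Gram--Schmidt orthonormalization of the vectors $s_aX_{i_a}$. Put $\rho_0=\sqrt{1-c_0}$, and define
\[
Xx^\pi=\sum_a\ell_aq_a,\qquad(1-\rho_0)\ell_a=2\lambda+\sum_{a'>a}\ell_{a'}.
\]
Then $s_aZ_{i_a}(\pi_{a-1})=\ell_a\ge2\lambda$ and $Z_k(\pi_m)=0$. For $k\notin\pi_a$, the unit vector along $\Pi^\perp_{\pi_{a-1}}X_k$ has inner product at most $\rho_0$ in absolute value with $q_a$, because $\|\Pi_{\pi_a}^\perp X_k\|^2\ge c_0$. So $|Z_k(\pi_{a-1})|\le\rho_0\ell_a+\sum_{a'>a}\ell_{a'}=\ell_a-2\lambda$.

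\paragraph{Part 2: Locality.} Fix $\lambda_2<\sqrt{c_0}\lambda$, a set $B\ni j$ of load at most $M$, and a tame pair. Lemma~\ref{load}(a) gives $\|\upsilon\|_\infty\le C$. For a constant $L$ chosen below, take $R\geq(2M+1)L$. Call $S$ \emph{good} if each component of $B\cup S$ meets $B$ and has at most $L$ points.

Let $S$ be good. On each component, the normal equations and Lemma~\ref{load}(b) bound the least-squares fit by $c_0^{-1}\sqrt L\,(C+LM\delta\|\hat b\|_\infty)$. So $\|\hat b\|_\infty\le C$ for small $\delta$. Suppose that $S_1\subset S$, $|S_1|\le ML+1$ and $k\notin S$, and that no point of $S_1\cup\{k\}$ is adjacent to $S\setminus S_1$. We claim that
\begin{equation}\label{split}
|Z_k(S)-Z_k(S_1)|\le C\delta,
\end{equation}
and that the regressions on $S$ and on $S_1$ have coefficients on $S_1$ within $C\delta$ of each other.

By Lemma~\ref{load}(b), deleting $S\setminus S_1$ changes the normal equations on $S_1$ by $O(\delta)$. This proves the claim for the coefficients, and likewise for the numerator of $Z_k$. The vector $\Pi^\perp_{S_1}X_k$ is a combination of the columns in $S_1\cup\{k\}$ with bounded coefficients. So its inner products with the columns in $S$ form a vector of norm $O(\delta)$, and the denominator also changes by $O(\delta)$. This proves \eqref{split}.

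Next we show by induction that the current set is always good. Suppose that $i$ is added to a good set $S$, and let $I$ be the component of $B\cup S\cup\{i\}$ containing $i$. Each old component in $I$ contains a point of $B\cap V_L(i)$, so $|I|\le ML+1$. By \eqref{split}, each selected variable in $I$ has a score of absolute value at least $\lambda-C\delta$, given only the earlier selections in $I$. The squares of these scores sum to at most $\|\upsilon_I\|^2/c_0$. By tameness and Lemma~\ref{load}(a),
\[
\sqrt{c_0}\,(\lambda-C\delta)\,|I\setminus B|^{1/2}\le\|\upsilon_I\|\le(C_0+1)M|I\cap B|^{1/2}+(\lambda_2+M^2\delta)|I|^{1/2}.
\]
For small $\delta$ this gives $|I|\le K_1|I\cap B|$, with $K_1\ge1$ independent of $L$. Choose $L\ge2K_1M$. Lemma~\ref{load}(c) completes the induction, and also shows that $\emptyset$ is good.

Let $B_j$ consist of the points of $B$ that can be reached from $j$ by jumps of length at most $2L$ within $B$. Put $W=\bigcup_{i\in B_j}V_L(i)$. By Lemma~\ref{load}(a), $|B_j|\le M$ and $W\subset V_R(j)$. Suppose that $l\in B\cup S$ is adjacent to $W$. Its component contains a point of $B$ within distance $2L$ of $B_j$, so that point is in $B_j$, and $l\in W$. Hence $|S\cap W|\le ML$, and \eqref{split} applies with $S_1=S\cap W$ to every unselected $k\in W$ at every step. Call the signed sequence of selections in $W$ the \emph{local run}. We obtain four facts.
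\begin{itemize}
\item[(i)] If the full run holds with slack $\varrho\ge0$, the local run $\pi$ satisfies $\mathcal L(\pi,W)$ with slack $\varrho-C\delta$.
\item[(ii)] If some $\mathcal L(\pi,W)$ holds with slack above $C\delta$, the local run is $\pi$. This follows by induction along $\pi$.
\item[(iii)] $\eta^{\rm F}_j(x)$ is within $C\delta$ of the coefficient of $j$ in the regression on the local run.
\item[(iv)] Tame pairs that agree near $j$ have $\|\upsilon_W-\bar\upsilon_W\|_\infty\le C\delta$, by Lemma~\ref{load}(a). So their slacks in $\mathcal L(\pi,W)$ differ by at most $C\delta$ whenever $m\le ML$.
\end{itemize}

\paragraph{Part 3: The rate.} Follow the proof of Lemma~\ref{ldp}, with $\tau=1$ and $\sqrt\alpha<\lambda_0<\lambda_2<\sqrt{c_0}\lambda$. Fix a small $\varrho>0$, and then take $\delta$ much smaller than $\varrho$.

For the upper bound, let $\pi$ be the local run of the observed data, and let $(\bar b,\bar\xi)$ be the local pair, of cost $J\le H_0+1$. By (i) and (iv), $\bar x$ satisfies $\mathcal L(\pi,W)$ with slack $-C\delta$. Replace $\bar x$ by $(1-\varrho)\bar x+\varrho x^\pi$. The new pair is still tame, costs at most $J+C\varrho$, and has slack $\varrho\lambda-C\delta$. By (ii), its local run is $\pi$. So forward selection makes the same decision at $j$ as it does on the data, and by (iii) the two coefficients of $j$ differ by at most $C\varrho$. On $E_j$ this gives $h_j\le J+C\varrho$ for forward selection. For forward backward selection it gives $h_j^{\rm FB}(\eps)\le J+C\varrho$, once $C\varrho<\eps$.

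For the lower bound, take a nearly optimal pair for $h_j$, or for $h_j^{\rm FB}(-\eps)$. Its full run $\bar\pi$ has length at most $\|\bar x\|_\Sigma^2/\lambda^2\le C$. Replace $\bar x$ by $(1-\varrho)\bar x+\varrho x^{\bar\pi}$. This keeps the run, gives it slack $\varrho\lambda$, and changes the cost and the coefficients by at most $C\varrho$. By (i)--(iv), on $\Omega$, data that agree with this pair near $j$ have the same local run and a coefficient of $j$ within $C\delta$. Such data produce an error. The probability estimates of Lemma~\ref{ldp} now apply unchanged, and we let $\varrho\to0$. \qed

\section{Proof of Theorem~\ref{t3}}

Put $\nu=\lambda/\lambda_*$, $S=\Supp(\beta)$, $\hat z=y-X\hat\beta$ and $u=X^\top\hat z$. We construct $\xi\sim N(0,\tau^2\sigma^2\Sigma)$, independent of $\beta$, such that w.o.p.
\begin{equation}\label{goal}
u\in\partial P(\hat\beta),\qquad\|u/\nu+\Sigma(\hat\beta-\beta)-\xi\|_\infty=o(1).
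\end{equation}
With $\tilde\xi=u/\nu+\Sigma(\hat\beta-\beta)$, this says that $\hat\beta=\eta(\beta+\Sigma^{-1}\tilde\xi)$ for the penalty $P_*$. Lemma~\ref{ldp} then proves the theorem. Relation \eqref{goal} is a sup-norm form of the adjusted debiasing formula of \cite{JM,BZ}, and the decomposition of $X$ in Part 3 is of the kind used there.

We may assume that $P'$ is bounded. Otherwise $P$ is convex. Let $P_A\le P$ agree with $P$ on $[-A,A]$ and be linear outside. Applying \eqref{goal} to $P_A$, together with Lemmas~\ref{rand} and~\ref{local}, bounds every minimizer for $P_A$ in sup norm by a constant independent of $A$. For $A$ larger than this constant, $P$ and $P_A$ have the same minimizers.

All estimates below hold w.o.p. By standard tail bounds,
\[
\|z\|^2=(1+o(1))N,\quad\max_j\bigl|\|X_j\|^2-1\bigr|=o(1),\quad\|X^\top z\|_\infty\le C,\quad|S|\le2s_p\le CN.
\]

\paragraph{Part 1: The Gaussian vector.} Let $b^0=\beta$ if $\zeta=0$, and $b^0=\soft(\beta,\lambda_*)$ if $\zeta>0$. Put
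\[
z^0=y-Xb^0,\qquad u^0=\Sigma(\beta-b^0),\qquad N_0=N+\|\beta-b^0\|_\Sigma^2.
\]
Fix $\delta$. The bound on the load of $S$ in Lemma~\ref{rand}, with Lemma~\ref{load}(a), gives $\|u^0\|_\infty\le C$ and
\begin{equation}\label{u0}
\Bigl|u^0_k-\sum_{l\in S,\,l\sim k}\Sigma_{kl}(\beta_l-b_l^0)\Bigr|\le C\delta\qquad\text{for all }k.
\end{equation}
Let $S_2$ be the set of indices adjacent to two or more points of $S$. Split $[p]$ into boundedly many classes, within each of which the balls $V_1(k)$ are disjoint. Chernoff's bound in each class gives $|S_2|=O(p\epsilon_p^2+\log p)=o(s_p)$. By \eqref{u0},
\[
\|\beta-b^0\|_\Sigma^2=\sum_{k\in S}u_k^0(\beta_k-b_k^0)=\sum_{k\in S}(\beta_k-b_k^0)^2+O(\delta s_p)+o(s_p).
\]
Since $\delta$ is arbitrary, Bernstein's inequality and \eqref{se} give $N_0=(\tau^2+o(1))N$.

Given $\beta$, the entries of $z^0$ are iid $N(0,N_0/n)$, and each has covariance $u^0/n$ with its row of $X$. Regressing $X$ on $z^0$ gives
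\[
X^\top z^0=\frac{\|z^0\|^2}{N_0}u^0+\frac{\|z^0\|}{\sqrt n}G^\perp,\qquad G^\perp\sim N\bigl(0,\Sigma-u^0u^{0\top}/N_0\bigr).
\]
Let $g_0$ be an independent standard normal variable, and set $\xi=\tau\sigma(G^\perp+g_0u^0/\sqrt{N_0})$. Given $\beta$, its law is $N(0,\tau^2\sigma^2\Sigma)$, so it is independent of $\beta$. Since $\|z^0\|^2=(\tau^2+o(1))N$,
\begin{equation}\label{xi}
\|X^\top z^0-u^0-\xi\|_\infty=o(1).
\end{equation}
Gaussian concentration also gives, for each fixed $\theta>0$,
\begin{equation}\label{tail}
\|(|\xi|-\theta)_+\|^2\le C\bigl(p^{1-\theta^2/\tau^2}+1\bigr).
\end{equation}

\paragraph{Part 2: The residual.} Put $d=\hat\beta-b^0$ and $f=\hat z-\nu z^0$. We prove that $u\in\partial P(\hat\beta)$, that
\begin{equation}\label{res}
\|d\|\le C\sqrt N,\qquad\|f\|=o(\sqrt N),
\end{equation}
and that every feasible $b$ satisfies
\begin{equation}\label{growth}
Q(b)-Q(\hat\beta)\ge c\|X(b-\hat\beta)\|^2.
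\end{equation}

\emph{Cases (a) and (b).} Stationarity and \eqref{growth} follow from convexity. From $Q(\hat\beta)\le Q(\beta)\le CN$ we get $\|\hat z\|\le C\sqrt N$ and $\|d\|_1\le CN$. Hence $\|Xd\|=\|z^0-\hat z\|\le C\sqrt N$. By \cite[Theorem 1]{RWY}, with probability at least $1-c'e^{-cn}$,
\[
\|Xv\|\ge\tfrac14\|v\|_\Sigma-9\sqrt{\log p/n}\,\|v\|_1\qquad\text{for all }v.
\]
So $\|d\|\le C\sqrt N$.

Fix $\delta$. We choose $\tilde u\in\partial P_*(b^0)$ such that
\begin{equation}\label{dec}
u^0+\xi-\tilde u=r_1+r_2,\qquad\|r_1\|_\infty\le C\delta,\qquad\|r_2\|=o(\sqrt N).
\end{equation}
Let $S_1$ be the set of indices adjacent to $S$, so that $|S_1|=O(s_p)$.
\begin{itemize}
\item For $k\notin S_1$, let $\tilde u_k$ be $\xi_k$ clipped to $[-\lambda_*,\lambda_*]$. On these indices, \eqref{dec} follows from \eqref{u0} and from \eqref{tail} with $\theta=\lambda_*+\delta$, since $\theta^2/\tau^2>1-\omega$.
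\item If $\zeta=0$, then $|S_1|=o(N)$ and all entries are bounded, so any choice on $S_1$ works. If $\zeta>0$, the same is true on $S_2$.
\item If $\zeta>0$ and $k\in S_1\setminus S_2$, let $l$ be the one signal adjacent to $k$, and put $\tilde u_k=\Sigma_{kl}(\beta_l-b_l^0)$. This lies in $\lambda_*\partial|b^0_k|$: for $k=l$ by the definition of soft thresholding, and otherwise because $b_k^0=0$ and $|\tilde u_k|\le\lambda_*$. Use \eqref{u0}, and the bound $\|\xi_{S_1}\|^2=O(\sigma^2s_p+1)=o(N)$ from Gaussian concentration.
\end{itemize}
By \eqref{xi} and \eqref{dec}, $|z^{0\top}Xd-\tilde u^\top d|\le C\delta N+o(N)$. Since $\nu\tilde u\in\partial P(b^0)$, convexity gives $(u-\nu\tilde u)^\top d\ge0$. As $\delta$ is arbitrary, $f^\top Xd\ge-o(N)$. Substituting $Xd=(1-\nu)z^0-f$ yields
\begin{equation}\label{f}
\|f\|^2\le(1-\nu)f^\top z^0+o(N).
\end{equation}
This proves \eqref{res} if $\nu=1$.

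Suppose $\nu<1$, so that $\lambda_*=\tau\sqrt{1-\omega}$. Fix $\theta\in(0,\sqrt{1-\omega})$. On the sphere $\|v\|^2=N$, put $\Gamma(v)=\|(|X^\top v|-\theta)_+\|$. For fixed $v$ we have $X^\top v\sim N(0,\sigma^2\Sigma)$, so $\EE\Gamma(v)^2=p^{1-\theta^2+o(1)}$, where $1-\theta^2>\omega$. By Gaussian concentration, for some $c>0$,
\[
\PP\bigl(\Gamma(v)\le p^{c}\sqrt N\bigr)\le\exp(-p^{\omega+c}).
\]
A $p^{-1}$-net of the sphere has $e^{O(n\log p)}$ points, and $\|X\|\le\sqrt{2p}$. Hence $\inf_v\Gamma(v)\ge p^c\sqrt N-1$. If $\|\hat z\|\ge(\lambda/\theta)\sqrt N$, then $v=\sqrt N\hat z/\|\hat z\|$ would satisfy
\[
\Gamma(v)\le(\theta/\lambda)\|(|u|-\lambda)_+\|\le C\|\hat\beta\|\le C\sqrt N,
\]
a contradiction. Letting $\theta\uparrow\sqrt{1-\omega}$ gives $\|\nu z^0+f\|^2=\|\hat z\|^2\le\nu^2\|z^0\|^2+o(N)$. So $f^\top z^0\le o(N)$, and \eqref{f} proves \eqref{res}.

\emph{Case (c).} Here $\nu=\tau=1$ and $z^0=z$, and the argument is a standard one for concave penalties (compare \cite{ZZ}). Since $k_n\log p=o(n)$, a net argument gives $\|Xv\|^2=(1+o(1))\|v\|_\Sigma^2$ uniformly over $\|v\|_0\le3k_n$. Take $\lambda_0\in(\sqrt{(1-\omega)_+},\lambda)$ and $B_0$ as in Lemma~\ref{rand}. By \eqref{tail} with $\theta$ slightly below $\lambda_0$, we have $|B_0|=o(k_n)$. The inequality $Q(\hat\beta)\le Q(\beta)$ reads
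\[
\tfrac12\|Xd\|^2\le\sum_k\bigl[(X^\top z)_kd_k+P(\beta_k)-P(\hat\beta_k)\bigr].
\]
By \eqref{xi}, the summand is at most $\gamma d_k^2/2$ off $B_0$, and it is at most $C(|d_k|+1)$ on $B_0$. Hence $\|d\|^2\le C|B_0|$. Since $f=-Xd$, this gives \eqref{res}.

For $k\in\Supp(\hat\beta)\setminus B_0$, the equation $u_k=P'(\hat\beta_k)$ gives $|X_k^\top Xd|+\gamma|d_k|\ge(\lambda-\lambda_0)/2$. Squaring and summing gives $\|\hat\beta\|_0\le C|B_0|=o(k_n)$. So every coordinate of $\hat\beta$ can be varied freely, and $u\in\partial P(\hat\beta)$. Therefore $Q(b)-Q(\hat\beta)\ge\frac12\|X(b-\hat\beta)\|^2-\frac\gamma2\|b-\hat\beta\|^2$, which implies \eqref{growth}.

\paragraph{Part 3: One coordinate at a time.} Fix $j$. Put $g=X_j$ and $\tilde X=X-g\Sigma_{j\cdot}$, so that $\tilde X$ is independent of $g$. For $m\in\mathbb R$, define
\[
v_m=z-mg,\qquad g_m=g+(m/N)z.
\]
These vectors are uncorrelated, because $\sigma^2=N/n$. Hence $g_m\sim N(0,n^{-1}(1+m^2/N)I_n)$ is independent of $(v_m,\tilde X,\beta)$.

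On the hyperplane $(\Sigma(b-\beta))_j=m$ we have $y-Xb=v_m-\tilde X(b-\beta)$. Let $z_m$ be the residual of a minimizer of $Q$ over the feasible points of this hyperplane, chosen as a measurable function of $(v_m,\tilde X,\beta)$. Set $z_m=0$ if there is no minimizer. With $m_0=-u^0_j$, put
\[
f_m=z_m-\nu\bigl(v_m-\tilde X(b^0-\beta)\bigr)=z_m-\nu z^0+\nu(m-m_0)g.
\]
This too is a function of $(v_m,\tilde X,\beta)$, so $g_m^\top f_m$ is conditionally a centered normal variable. By a union bound over all $j$ and all $m\in p^{-1}\mathbb Z$ with $|m|\le C\sqrt N$,
\begin{equation}\label{gm}
|g_m^\top f_m|\le C\|f_m\|/\sqrt N.
\end{equation}

Let $\hat m=(\Sigma(\hat\beta-\beta))_j$, so that $|\hat m|\le C\sqrt N$ by \eqref{res}. Let $m$ be the nearest grid point. The vector $\hat\beta+(m-\hat m)\ee_j$ is feasible, lies on the hyperplane, and has objective at most $Q(\hat\beta)+C/p$. A minimizer on the hyperplane exists by coercivity, and \eqref{growth} gives $\|z_m-\hat z\|=o(1)$. Thus $f_m=f+\nu(m-m_0)g$, up to a vector of norm $o(1)$.

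By \eqref{res} and $|z^\top g|\le C$, both the right side of \eqref{gm} and $(m/N)z^\top f_m$ are $o(1)(1+|m|)$. Therefore $g^\top f_m=o(1)(1+|m|)$, that is,
\[
u_j-\nu(X^\top z^0)_j+\nu(m-m_0)\|g\|^2=o(1)(1+|m|).
\]
The quantities $u_j$, $(X^\top z^0)_j$ and $m_0$ are bounded, so $m$ is bounded. Hence
\[
u_j/\nu+\hat m=(X^\top z^0)_j-u_j^0+o(1)=\xi_j+o(1),
\]
uniformly in $j$. This is \eqref{goal}. \qed

\section{Proofs of the propositions and corollaries}

\subsection{Proof of Proposition~\ref{p1}}

Let $b=\sqrt r\,\mathbf 1_S$ and $\upsilon=\Sigma x$. As in \cite{W}, $\eta(x)$ has sign vector $\mathbf 1_S$ exactly on the polyhedron
\[
\Sigma_{SS}^{-1}(\upsilon_S-\lambda\mathbf 1)>0,\qquad|\upsilon_j-\Sigma_{jS}\Sigma_{SS}^{-1}(\upsilon_S-\lambda\mathbf 1)|\le\lambda\quad(j\notin S).
\]
The signed $\Sigma$-distance from $b$ to the boundary of the $j$th constraint is $d_j(S)$. Any error violates some constraint, which proves the lower bound.

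Conversely, suppose that $\min_kd_k(S)\ge0$, with the minimum attained at $j$. The nearest boundary point of the polyhedron has $|T_j|=\lambda$, so Lemma~\ref{margin} gives
\begin{equation}\label{face}
h_j\le\vt|S|+d_j(S)^2.
\end{equation}
Now suppose that the minimum is negative. Then either $\eta(b)$ has the wrong support, which is an error of cost $\vt|S|$, or $\eta_j(b)<0$ for some $j\in S$. In the second case the optimality conditions give $\eta(b-\sqrt r\ee_j)=\eta(b)-\sqrt r\ee_j$. This is a false positive of smaller cost. \qed

\subsection{Proof of Corollary~\ref{c1}}

If $r\le\lambda^2$, then $h=\min\{\lambda^2,\vt\}$. Any error with $b\ne0$ costs at least $\vt$, any error with $b=0$ costs at least $\lambda^2$, and both values are attained at every $j$.

Assume $r>\lambda^2$. By the Markov property, the regression of variable $j$ on $S\setminus\{j\}$ involves only the nearest signal on each side. Let $a_1,a_2\in[0,\rho]$ be their correlations with $j$, with $a_i=0$ if there is no such signal. Put $y_i=(1-a_i)/(1+a_i)\in[\kappa,1]$. The regression coefficients sum to $(a_1+a_2)/(1+a_1a_2)$, and the residual variance is
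\[
v^2=\frac{(1-a_1^2)(1-a_2^2)}{1-a_1^2a_2^2}=\frac{4y_1y_2}{(y_1+y_2)(1+y_1y_2)}.
\]
It follows that
\[
d_j(S)^2=\lambda^2\frac{y_1y_2(y_1+y_2)}{1+y_1y_2}\quad(j\notin S),\qquad d_j(S)=v\Bigl(\sqrt r-\lambda\frac{y_1+y_2}2\Bigr)\quad(j\in S).
\]
All the $d_j(S)$ are positive. The first expression increases in each $y_i$, and the second is log-concave in each $\log y_i$. So in Proposition~\ref{p1} it suffices to take $y_i\in\{\kappa,1\}$, which gives the six terms of $h$. A minimizing configuration occupies at most three consecutive indices. By \eqref{face}, $h_j=h$ for all $1<j<p$. Theorem~\ref{t1} gives the rate. Theorem~\ref{t3} and scaling give the random-design version.

The first four terms exceed $1$ exactly when $\lambda^2>q^*$ and $\sqrt r>\lambda+\sqrt{1-\vt}$. These conditions imply that the last two terms exceed $1$. Indeed,
\[
\sqrt{1-\rho^2}\bigl(\sqrt r-\tfrac\lambda{1+\rho}\bigr)>\bigl(\rho+\sqrt{1-\rho^2}\bigr)\sqrt{1-\vt}\ge\sqrt{1-\vt},
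\]
and for $\vt<1/3$, using $\sqrt\chi\ge\kappa$,
\[
\sqrt\chi(\sqrt r-\kappa\lambda)>(\kappa^{-1}-1+\kappa)\sqrt{1-2\vt}\ge\sqrt{1-2\vt}.
\]
In the random design, put $q=\lambda_*^2/\tau^2$. Exact recovery means $q>q^*$ and $r>\tau^2(\sqrt q+\sqrt{1-\vt})^2$. Then $r>\lambda_*^2$, so \eqref{se} reads $\tau^2(1-\zeta q)=1$. Conversely, for any $q>q^*$ with $\zeta q<1$ and any $r$ above this bound, the choice $\lambda^2=q/(1-\zeta q)$ solves \eqref{se} with this $q$. Let $q\downarrow q^*$. \qed

\subsection{Proof of Corollary~\ref{c2}}

(a) Here $\tau=1$, and $\lambda_*$ ranges over the positive numbers that are at least $\sqrt{(1-\omega)_+}$. Put $a=\sqrt{1-\vt}$, $c=\sqrt{1-\rho^2}$, and
\[
\theta=t+\lambda_*,\qquad\phi=t+\frac{\lambda_*}{1+\rho},\qquad\psi=t+\frac{\lambda_*}{1-\rho}.
\]
In one block, let $\upsilon=\Sigma x$ and $\ell=\upsilon_1-\rho\upsilon_2$. Minimizing over the second coordinate shows that $\eta_1>t$ if and only if $\upsilon_1>\theta+\rho\,\soft(\upsilon_2-\rho t,\lambda_*)$. Equivalently, as in \cite{KW},
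\[
\bigl(\upsilon_1>\theta\ \text{ and }\ \ell>c^2\phi\bigr)\quad\text{or}\quad\ell>c^2\psi.
\]
The region $\eta_1<-t$ is the mirror image. The forms $\upsilon_1$ and $\ell$ have dual norms $1$ and $c$. At $b=(0,0)$, $(0,\sqrt r)$, $(\sqrt r,0)$ and $(\sqrt r,\sqrt r)$, the pair $(\upsilon_1,\ell)$ equals
\[
(0,0),\qquad(\rho\sqrt r,0),\qquad(\sqrt r,c^2\sqrt r),\qquad((1+\rho)\sqrt r,c^2\sqrt r).
\]
So exact recovery holds if
\begin{equation}\label{five}
\theta>1,\qquad\sqrt r>\theta+a,\qquad c\phi>a,\qquad\sqrt r>\phi+a/c,\qquad c\psi>1.
\end{equation}
The first four conditions are also necessary. For the first two, use the boundary point $\upsilon=\theta(1,\rho)$. For the third, use the boundary point $(\rho\sqrt r+c^2\phi,\sqrt r)$. For the fourth, use the unselected point $(\rho^2\sqrt r+c^2\phi,\rho\sqrt r)$. Since $\theta=\phi+\rho\lambda_*/(1+\rho)$, these conditions force $\sqrt r>r_0$, where $r_0$ is the maximum stated in the corollary.

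Conversely, set $\theta=r_0-a$ and $\phi=\max\{a/c,\theta/(1+\rho)\}$. This determines $\lambda_*>0$ and $t\ge0$. We check \eqref{five} at $\sqrt r=r_0$ with weak inequalities; the first three are immediate.

If $\phi=\theta/(1+\rho)$, then $t=0$ and $\lambda_*=\theta\ge1$. The last two conditions follow from $\rho+c\ge1$.

If $\phi=a/c$, the definition of $r_0$ gives the fourth condition, and also $\lambda_*\ge\sqrt{(1-\omega)_+}$ and $a/c\le\theta/(2-c)$. Hence
\[
c\psi=\frac{2c\theta-(1+\rho)a}{1-\rho}\ge\frac{c(3-2c-\rho)}{(2-c)(1-\rho)}\ge1.
\]
The last inequality is equivalent to $(1+\rho)(2-\rho)^2\ge(1-\rho)(2+\rho)^2$, that is, to $\rho^3\ge0$. In both cases, multiplying $(\lambda_*,t,r_0)$ by $1+\eps$ makes all five inequalities strict.

(b) Exact recovery means $\lambda_*+t>\tau$ and $\sqrt r>\lambda_*+t+\tau\sqrt{1-\vt}$. This settles the case $\zeta=0$. If $\zeta>0$, then $1-\omega=\vt$. Since $r>\lambda_*^2$, \eqref{se} gives $\tau^2=1+\zeta\lambda_*^2\ge1+\zeta\vt\tau^2$, which is the lower bound. If $r$ exceeds the stated curve and $\lambda$ is small, then $\tau^2=1/(1-\zeta\vt)$ and $\lambda_*=\tau\sqrt\vt$ solve \eqref{se}. Take $t$ slightly above $\tau-\lambda_*$. \qed

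\subsection{Proof of Proposition~\ref{p2}}

(a) Let $m=\lfloor p^{2\alpha}\rfloor-1$. Put $\Sigma_{1k}=\Sigma_{k1}=1/(2\sqrt m)$ for $2\le k\le m+1$, and let all other off-diagonal entries be zero. The eigenvalues lie in $[1/2,3/2]$, and the row sums are at most $1+p^\alpha/2$. Only sets of bounded size matter in Proposition~\ref{p1}, and the off-diagonal entries tend to $0$. This gives the limit of $\min_jh_j$.

Let $\xi=X^\top z$. If $\beta_1=\hat\beta_1=0$, the optimality conditions require
\[
\Bigl|\xi_1+\frac1{2\sqrt m}\sum_{k=2}^{m+1}\bigl[\beta_k-\soft(\beta_k+\xi_k,\lambda)\bigr]\Bigr|\le\lambda.
\]
The summands are iid, with mean $(\lambda+o(1))\epsilon_p$ and variance $o(1)$. The expression inside the absolute value therefore has variance $o(1)$ and mean asymptotic to $\lambda p^{\alpha-\vt}/2\to\infty$. So the inequality holds with probability tending to $0$. Since $\PP(\beta_1=0)\to1$, we get $\PP(E_1)\to1$.

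(b) Each $y_i$ has variance at most $\sigma^2(1+Cs_p/N)$. So the mutual information satisfies
\[
I(\beta;y\mid X)\le N\log p\cdot\log(1+Cs_p/N)=o(s_p\log p).
\]
Let $\mathsf h$ be the binary entropy. If $\EE H\le(1-\eps)s_p$, then Fano's inequality and the concavity of $\mathsf h$ bound the same information from below by $p\,\mathsf h(\epsilon_p)-p\,\mathsf h((1-\eps)\epsilon_p)\sim\eps\vt s_p\log p$. This is impossible for large $p$. \qed

\end{document}
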